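\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Mb}{\mathbb{M}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}

\begin{document}

\title[Local finiteness of Ehrenfeucht groups]{Property (T) and the local finiteness of Ehrenfeucht groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

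\begin{abstract}
Pillay and Tanovi\'c ask whether a group, possibly with extra structure, whose theory has finitely many countable models must have finite exponent. We show that if a countable theory interprets a group with an infinite finitely generated subgroup, then it has infinitely many countable models once the generators and the defining parameters are named. Hence every group interpretable in a persistently Ehrenfeucht theory is uniformly locally finite. The same holds for associative rings and Lie rings.

We reach the same conclusion without persistence for Ehrenfeucht theories that are almost $\omega$-categorical, have finite dp-rank, have type spaces of finite Cantor--Bendixson rank, or have three countable models with the middle one universal. The unrestricted question remains open.

The main tool is that, in any small theory, an infinite orbit of a definable action of a Kazhdan group accumulates to a definable type.
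\end{abstract}

\maketitle

\section*{Introduction}

\noindent A complete countable theory is \emph{Ehrenfeucht} if it has more than one but only finitely many countable models. One would like to know how much of the behavior of $\omega$-categorical theories survives this weakening. The Ryll-Nardzewski theorem implies, for instance, that $\omega$-categorical groups are \emph{uniformly locally finite}: for each $k$ there is a finite bound on the size of the $k$-generated subgroups. For Ehrenfeucht groups, meaning groups with extra structure whose theory is Ehrenfeucht, even the case $k=1$ is listed as open by Pillay and Tanovi\'c \cite[Problem~11]{PT}: Does every Ehrenfeucht group have finite exponent?

The closest earlier results are due to Tanovi\'c. He proved that a stable theory with $\dcl(\varnothing)$ infinite has infinitely many countable models \cite{Tan01}, and later that stability can be weakened to the failure of the strict order property \cite{Tan06}. Naming an element of infinite order certainly makes $\dcl(\varnothing)$ infinite. But every Ehrenfeucht theory is conjectured to have the strict order property \cite[Conjecture~1]{PT}, and in its presence an infinite $\dcl(\varnothing)$ is no obstruction at all. Ehrenfeucht's own example \cite{Vau} is a dense linear order with an increasing sequence of constants. What is needed is a reason why the elements of an infinite finitely generated group cannot behave like those constants.

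Our reason is Kazhdan's property (T). If $G$ is a definable group, then $\Aut(F_n)$ acts on $G^n$ by definable bijections, and therefore it acts on spaces of types. In a small theory these spaces are countable, and Kazhdan groups act on countable compact spaces very rigidly: disjoint closed invariant sets can be separated by a clopen invariant set (Proposition~\ref{prop:sep}). In other words, there are many invariant \emph{formulas}. This lets us show that an infinite orbit accumulates to a definable type (Theorem~\ref{thm:anchor}), however unstable the ambient theory may be. The constants in Ehrenfeucht's example have no such limit.

With a definable limit in hand, we can count models using weight, as in stable theories. The outcome is that any theory in which finitely many constants generate an infinite subgroup of a $\varnothing$-definable group has infinitely many countable models (Theorem~\ref{thm:main}). This gives uniform local finiteness of all groups interpretable in a \emph{persistently} Ehrenfeucht theory, i.e., one that remains Ehrenfeucht whenever finitely many elements are named \cite{AM}.

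Unfortunately, not every Ehrenfeucht theory is persistently so \cite{Woo,Per}, and we do not settle the question of Pillay and Tanovi\'c in full. We are able to replace persistence by any one of the following hypotheses (Theorem~\ref{thm:summary}).
\begin{itemize}
\item The theory is almost $\omega$-categorical in the sense of \cite{IPT} or, more generally, has a definably directed powerful type.
\item Some powerful type has finite dp-rank.
\item Each $S_n(\varnothing)$ has finite Cantor--Bendixson rank.
\item There are exactly three countable models, and the middle one is universal.\footnote{Universality would be automatic given a positive answer to a problem of Benda \cite{Ben}, \cite[Problem~8]{PT}.}
\end{itemize}

\section{Actions on countable compact spaces}

\noindent By a \emph{Kazhdan group} we mean a discrete group with property (T). We will only use the following properties and examples.

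\begin{fact}[{\cite[Thms.~1.3.1, 1.7.1, 2.12.4]{BHV}}]\label{fact:T}
A Kazhdan group is finitely generated, its subgroups of finite index are Kazhdan, and each of its affine isometric actions on a real Hilbert space has a fixed point.
\end{fact}

\begin{fact}\label{fact:examples}
The following groups are Kazhdan.
\begin{enumerate}[(1)]
\item $\Aut(F_n)$, where $F_n$ is free of finite rank $n\geq 6$ \textup{(Kaluba, Kielak, and Nowak \cite{KKN})}.
\item The group $\EL_3(R)$ generated by the elementary $3\times 3$ matrices over a finitely generated associative unital ring $R$ \textup{(Ershov and Jaikin-Zapirain \cite{EJ})}.
\end{enumerate}
\end{fact}

The conclusion of the next lemma is known as property FW \cite{Cor}. We include the standard proof.

\begin{lem}\label{lem:FW}
Let a Kazhdan group $\Gamma$ act on a set $\Omega$, and let $U\subseteq\Omega$ be such that $\gamma U\sd U$ is finite for all $\gamma\in\Gamma$. Then $U\sd F$ is invariant for some finite $F\subseteq\Omega$.
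\end{lem}
\begin{proof}
$\Gamma$ acts isometrically on the affine Hilbert space $1_U+\ell^2(\Omega)$, so it fixes some function $f$ in this space. The set $\{f>1/2\}$ is invariant. It can differ from $U$ only at the finitely many points where $|f-1_U|\geq 1/2$.
\end{proof}

A countable compact Hausdorff space is zero-dimensional, and each of its non-empty subsets has a relatively isolated point. Thus every point has an ordinal Cantor--Bendixson rank, which we just call its \emph{rank}. On a non-empty closed set the rank attains a maximum, and it does so at finitely many points.

The use of property FW to remove the singularities of an action is familiar from birational geometry \cite{CC}. Here we remove them one rank at a time.

\begin{prop}\label{prop:sep}
Let a Kazhdan group $\Gamma$ act by homeomorphisms on a countable compact Hausdorff space $\Omega$. If $Y_0$ and $Y_1$ are disjoint closed invariant sets, then some clopen invariant set contains $Y_1$ and is disjoint from $Y_0$.
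\end{prop}
\begin{proof}
Fix a finite generating set $S$ of $\Gamma$, and let $Y=Y_0\cup Y_1$. Call a clopen set \emph{admissible} if it contains $Y_1$ and is disjoint from $Y_0$. Admissible sets exist. For admissible $U$, let
\[
\partial U=\bigcup_{s\in S}(sU\sd U).
\]
This is a clopen set disjoint from $Y$, and it is empty exactly when $U$ is invariant.

Assume that $\partial U$ is never empty. Choose an admissible $U$ for which the maximal rank $\alpha$ of a point of $\partial U$ is least. Let $\Omega_\alpha$ be the invariant set of points outside $Y$ of rank exactly $\alpha$. Since $\partial U\cap\Omega_\alpha$ is finite, each generator, and hence each element of $\Gamma$, changes $U\cap\Omega_\alpha$ by only a finite set. By Lemma~\ref{lem:FW}, there is a finite $F\subseteq\Omega_\alpha$ such that $(U\cap\Omega_\alpha)\sd F$ is invariant.

Choose a clopen set $W$, disjoint from $Y$, whose points of rank at least $\alpha$ are exactly the points of $F$. The set $U'=U\sd W$ is admissible. Its boundary $\partial U'$ misses $Y$, and it misses $\Omega_\alpha$ by the choice of $F$. It also contains no point of rank greater than $\alpha$, since $U'$ and $U$ agree on the invariant set of such points. So all points of $\partial U'$ have rank less than $\alpha$, contrary to the choice of $U$.
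\end{proof}

\begin{cor}\label{cor:unique}
In the setting of Proposition~\ref{prop:sep}, the closure of any orbit contains exactly one finite orbit.
\end{cor}
\begin{proof}
The points of maximal rank in the closure form a finite non-empty invariant set. Two distinct finite orbits would be separated by a clopen invariant set, but such a set either contains the whole orbit closure or is disjoint from it.
\end{proof}

Note that both statements fail for the action of $\mathbb{Z}$ on $\mathbb{Z}\cup\{\pm\infty\}$.

\section{Anchored types}

\noindent From now on $T$ is a complete theory in a countable language with monster model $\Mb$. We work in $\Mb^{\mathrm{eq}}$, so interpretable sets count as definable. Tuples are finite, and $A$ is always a finite set of parameters. We write $T(A)$ for the theory obtained by naming $A$.

Recall that $T$ is \emph{small} if it has countably many types over $\varnothing$. Ehrenfeucht theories are small. If $T$ is small, then so is each $T(A)$, and there is a prime model over $A$. This model is atomic over $A$, and also over every finite subset of it that contains $A$.

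\begin{defn}
A global type $\qf(x)$ is \emph{anchored at $A$} if it is not realized in $\Mb$, it is definable over $A$, and each of its formulas is satisfied by a tuple from $\dcl(A)$.
\end{defn}

A type anchored at $A$ is anchored at any finite $B$ with $A\subseteq\dcl(B)$.

\subsection{The limit of an orbit}

\noindent An action of a group $\Gamma$ on an $A$-definable set $X$ is \emph{$A$-definable} if each element of $\Gamma$ acts by an $A$-definable bijection. For a tuple of variables $y$, let $S_{X,y}(A)$ be the space of types over $A$ in the variables $xy$ that contain $x\in X$. Then $\Gamma$ acts on this space by homeomorphisms, via
\[
\gamma\cdot\tp(e,b/A)=\tp(\gamma e,b/A).
\]
The clopen invariant sets correspond to \emph{invariant formulas}, i.e., formulas $U(x,y)$ over $A$ that imply $x\in X$ and satisfy $U(e,b)\leftrightarrow U(\gamma e,b)$ for all $e\in X$, all $b$, and all $\gamma$. For any $b$, we identify $S_X(Ab)$ with the closed invariant subspace of $S_{X,y}(A)$ lying over $\tp(b/A)$.

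\begin{thm}\label{thm:anchor}
Let $T$ be small. Suppose that a Kazhdan group $\Gamma$ acts $A$-definably on $X$ and that $a\in X\cap\dcl(A)$ has an infinite orbit. Then there are a subgroup $\Gamma_0\leq\Gamma$ of finite index, a point $a_0\in\Gamma a$, and a type $\qf$ anchored at $A$ which is fixed by $\Gamma_0$ and finitely satisfiable in $\Gamma_0a_0$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:unique}, there is a type $q$ with finite orbit in the closure of $\Gamma\cdot\tp(a/A)$. Let $\Gamma_0$ be its stabilizer, which is Kazhdan. Since $\Gamma a$ is a finite union of $\Gamma_0$-orbits, one of them, $C=\Gamma_0a_0$, has $q$ in the closure of $\{\tp(e/A):e\in C\}$. Note that $C\subseteq\dcl(A)$.

For a tuple $b$, let $Z(b)$ be the unique finite $\Gamma_0$-orbit in the closure of $\{\tp(e/Ab):e\in C\}$. Restriction of types is continuous and equivariant, so by uniqueness it maps $Z(bc)$ onto $Z(b)$. Also, $Z(\varnothing)=\{q\}$.

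\medskip
\noindent\emph{Claim.} Each $Z(b)$ is a singleton.

\smallskip
\noindent\emph{Proof of claim.} Suppose that $r_1,r_2\in Z(b)$ are distinct. Let $\Gamma_1$ be the kernel of the action of $\Gamma_0$ on $Z(b)$. It has finite index, so there are $a_1,a_2\in C$ such that $r_i$ is finitely satisfiable in $\Gamma_1a_i$. Applying Proposition~\ref{prop:sep} to $\Gamma_1$ and the fixed points $r_1,r_2\in S_{X,y}(A)$, we get a $\Gamma_1$-invariant formula $U(x,y)$ with $U(x,b)\in r_1$ and $U(x,b)\notin r_2$. By invariance, $U(a_1,b)$ holds and $U(a_2,b)$ fails. Consider
\[
V(x):=x\in X\wedge\forall y\,(U(a_1,y)\to U(x,y)).
\]
This is a $\Gamma_1$-invariant formula over $A$ which holds of $a_1$ and fails of $a_2$. Therefore $V\in r_1$ and $V\notin r_2$. This is absurd, since $r_1$ and $r_2$ both extend $q$. \hfill$\square_{\text{claim}}$

\medskip
The types in the sets $Z(b)$ now cohere to a global type $\qf$, which is fixed by $\Gamma_0$ and finitely satisfiable in $C$. If $\qf$ were realized, its realization would lie in $C$. But distinct points of $\Gamma a$ have distinct types over $A$, so $q$ would then have an infinite $\Gamma$-orbit. Hence $\qf$ is not realized.

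It remains to check definability. Fix a formula $\varphi(x,y)$ over $A$, and let $Y$ be the closed set of $\Gamma_0$-fixed points of $S_{X,y}(A)$. By Proposition~\ref{prop:sep}, some $\Gamma_0$-invariant formula $U(x,y)$ agrees with $\varphi$ on $Y$. For any $b$, the type $\qf\res Ab$ lies in $Y$, and the truth value of $U(x,b)$ is constant on $C$. Therefore
\[
\varphi(x,b)\in\qf\iff U(x,b)\in\qf\iff\Mb\models U(a_0,b),
\]
and $U(a_0,y)$ is a formula over $A$.
\end{proof}

\subsection{Groups and rings}

\noindent The action of $\Aut(F_n)$ in the following proof is the one behind the product replacement algorithm. Its connection with property (T) was pointed out by Lubotzky and Pak \cite{LP}.

\begin{prop}\label{prop:action}
Let $G$ be an $A$-definable group, associative ring, or Lie ring. Suppose that $g_1,\dots,g_k\in G\cap\dcl(A)$ generate an infinite subgroup or subring, respectively. Then some Kazhdan group has an $A$-definable action with an infinite orbit contained in $\dcl(A)$.
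\end{prop}
\begin{proof}
First let $G$ be a group. Fix $n\geq\max\{6,k+1\}$ and a basis $f_1,\dots,f_n$ of $F_n$. The group $\Aut(F_n)$ acts on $G^n=\Hom(F_n,G)$ by word maps, so the action is $A$-definable. Using the automorphisms that send $f_{k+1}$ to $w(f_1,\dots,f_k)f_{k+1}$ and fix the other $f_i$, we see that the orbit of $(g_1,\dots,g_k,1,\dots,1)$ contains $(g_1,\dots,g_k,h,1,\dots,1)$ for every $h\in\langle g_1,\dots,g_k\rangle$.

Now let $G$ be a ring of either kind. Let $R$ be the unital ring of additive endomorphisms of $G$ generated by the left multiplications by $g_1,\dots,g_k$. The subring generated by the $g_i$ is spanned by right-nested products, so it equals $Rg_1+\dots+Rg_k$. Hence some $Rg_i$ is infinite. The group $\EL_3(R)$ acts $A$-definably on $G^3$, and the orbit of $(g_i,0,0)$ contains $(g_i,rg_i,0)$ for every $r\in R$.

In both cases the acting group is Kazhdan by Fact~\ref{fact:examples}.
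\end{proof}

For the results about finite exponent alone, Fact~\ref{fact:examples}(1) is not needed. One can instead let $\SL_3(\mathbb{Z})$ act on the set of commuting triples in $G$.

\section{Counting models}

\noindent Let $T$ be small. For types $p$ and $r$ over $A$, write $r\leq_{\mathrm{RK}}p$ if there are $c\models p$ and $d\models r$ with $\tp(d/Ac)$ isolated or, equivalently, if the prime model over $A$ and a realization of $p$ realizes $r$. We call the classes of this preorder the \emph{RK-classes over $A$}. Prime models over realizations of inequivalent types realize different sets of types over $A$. So if $T(A)$ has finitely many countable models, then there are finitely many RK-classes over $A$.

\subsection{Weight}

\noindent Throughout this subsection, $T$ is small and $\qf$ is anchored at $A$. A \emph{Morley sequence} of $\qf$ over $B\supseteq A$ is a sequence $(e_i)$ with $e_i\models\qf\res Be_{<i}$ for all $i$.

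Part (2) of the next lemma is the observation behind Tanovi\'c's strongly non-isolated types \cite{Tan01,Tan06}. This subsection extends the main theorem of \cite{Tan01}, with the definability of one type taking the place of stability.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[(1)]
\item For every tuple $c$, the type $\qf\res Ac$ is non-isolated.
\item If $\tp(d/Ac)$ is isolated and $e\models\qf\res Ac$, then $e\models\qf\res Acd$.
\item Each power $\qf^{\otimes n}$, $n\geq1$, is anchored at $A$, and Morley sequences of $\qf$ over $A$ are totally indiscernible over $A$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), any formula of $\qf\res Ac$ is satisfied by some $e'\in\dcl(A)$, while $x\neq e'$ belongs to $\qf\res Ac$.

For (2), let $\chi(y)$ isolate $\tp(d/Ac)$, and let $\varphi(x,y)$ be a formula over $Ac$ with $\varphi(x,d)\in\qf$. Let $\psi(x)$ be $\forall y\,(\chi(y)\to\varphi(x,y))$. The formulas $\psi(x)$ and $\varphi(x,d)$ agree on $\dcl(A)$, so $\psi\in\qf\res Ac$. Hence $\psi(e)$ holds, and so does $\varphi(e,d)$.

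For (3), both definability over $A$ and finite satisfiability in $\dcl(A)$ are preserved by products. Moreover, a definable type commutes with a finitely satisfiable one in any theory \cite[Lem.~2.23]{Sim}, so $\qf$ commutes with itself.
\end{proof}

\begin{defn}
The \emph{$\qf$-weight} of $c$ over $A$, written $w(c)$, is the supremum in $\omega\cup\{\infty\}$ of those $m$ for which there is a Morley sequence $(e_i)_{i<m}$ of $\qf$ over $A$ with no $e_i$ realizing $\qf\res Ac$.
\end{defn}

Since $\qf$ is $A$-invariant, $w(c)$ depends only on $\tp(c/A)$.

\begin{lem}\label{lem:weight}
Let $m<\omega$.
\begin{enumerate}[(1)]
\item If $\tp(d/Ac)$ is isolated, then $w(d)\leq w(c)$.
\item Some tuple has weight at least $m$.
\item If $w(c)\geq m+1$, then every formula $\chi(y)\in\tp(c/A)$ is satisfied by some $c'\not\equiv_A c$ with $w(c')\geq m$.
\item If $w(c)\geq m$, then $\tp(c/A)$ has rank at least $m$.
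\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from Lemma~\ref{lem:basic}(2). For (2), take a Morley sequence of length $m$ as the tuple. (4) follows from (3) by induction.

For (3), let $e_0,\dots,e_m$ witness that $w(c)\geq m+1$. For each $i\leq m$, choose a formula $\theta_i(x,y)$ over $A$ such that $\theta_i(e_i,c)$ holds and $\theta_i(x,c)\notin\qf$. By conjoining the negation of its $\qf$-definition, we may assume that
\[
\theta_i(x,b)\notin\qf\quad\text{for every }b.
\]
The formula
\[
\exists y\,\Bigl(\chi(y)\wedge\bigwedge_{i<m}\theta_i(e_i,y)\wedge\theta_m(x,y)\Bigr)
\]
is over $Ae_{<m}$ and is satisfied by $e_m$, so it belongs to $\qf$. So does $\neg\theta_m(x,c)$. Choose $e\in\dcl(A)$ satisfying both, and let $c'$ be a witness for $y$. For $i<m$, the formula $\theta_i(x,c')$ shows that $e_i$ does not realize $\qf\res Ac'$, whence $w(c')\geq m$. Finally, $\theta_m(e,y)$ is a formula over $A$ that holds of $c'$ but not of $c$.
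\end{proof}

\begin{prop}\label{prop:RK}
If $T$ is small and some type is anchored at $A$, then there are infinitely many RK-classes over $A$.
\end{prop}
\begin{proof}
Weight is constant on RK-classes by Lemma~\ref{lem:weight}(1), so it suffices to show that it takes arbitrarily large finite values. Assume that all of its finite values are less than $m$. By Lemma~\ref{lem:weight}(2), the set of types of infinite weight in $S_y(A)$ is non-empty for some $y$. By Lemma~\ref{lem:weight}(3), this set has no relatively isolated point. This is impossible in a countable compact Hausdorff space.
\end{proof}

\subsection{Persistently Ehrenfeucht theories}

\begin{thm}\label{thm:main}
Let $T$ be any complete countable theory, and let $G$ be an $A$-definable group, associative ring, or Lie ring. If finitely many elements of $G\cap\dcl(A)$ generate an infinite subgroup or subring, then $T(A)$ has infinitely many countable models, no two of which realize the same types over $A$.
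\end{thm}
\begin{proof}
If $T$ is not small, this holds because a countable model realizes only countably many types. Otherwise, apply Proposition~\ref{prop:action}, Theorem~\ref{thm:anchor}, and Proposition~\ref{prop:RK} in turn.
\end{proof}

The theory of $(\mathbb{Q},+,1)$ shows that we cannot ask for uncountably many models.

\begin{cor}\label{cor:persistent}
Suppose that $T$ is persistently Ehrenfeucht, or just that $T$ is small and has finitely many RK-classes over each finite set. Then every group, associative ring, and Lie ring interpretable in $T$ with parameters is uniformly locally finite.
\end{cor}
\begin{proof}
By the proof of Theorem~\ref{thm:main}, every finitely generated subgroup or subring of $G(\Mb)$ is finite. For each $k$ and $n$, the $k$-tuples that generate at most $n$ elements form a definable set. By compactness, this set is all of $G^k$ for some $n$.
\end{proof}

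\begin{cor}
If $G$ is a $\varnothing$-definable group in any Ehrenfeucht theory, then $G\cap\acl(\varnothing)$ is locally finite.
\end{cor}
\begin{proof}
If $A\subseteq\acl(\varnothing)$ is finite, then each model of $T$ has only finitely many expansions to a model of $T(A)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

By Corollary~\ref{cor:persistent}, a positive answer to the following question would complete the solution of \cite[Problem~11]{PT}.

\begin{quest}
Does every Ehrenfeucht theory have finitely many RK-classes over each finite set?
\end{quest}

\section{Doing without persistence}

\noindent We call a type $p(y)$ over $\varnothing$ in a small theory \emph{powerful} if $r\leq_{\mathrm{RK}}p$ for every type $r$ over $\varnothing$. Equivalently, every tuple has isolated type over some realization of $p$. An Ehrenfeucht theory has a powerful type \cite{Ben}, since its RK-classes over $\varnothing$ form a finite directed order. We may take this type to be in a real sort.

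\subsection{Definably directed types}

\noindent The following condition is a version of Sudoplatov's pairwise intersection property \cite{Sud}.

\begin{defn}
A type $p(y)$ over $\varnothing$ is \emph{definably directed} if there is a formula $\theta(y,y')$ without parameters such that
\begin{itemize}
\item if $c\models p$ and $\theta(c,c')$ holds, then $c'\models p$, and
\item for any $c_0,c_1\models p$, there is a $c\models p$ with $\theta(c,c_0)\wedge\theta(c,c_1)$.
\end{itemize}
\end{defn}

If $p$ is powerful, then each pair $c_0,c_1$ is handled by some formula $\theta$. The issue is only whether one formula handles all pairs. Recall that $T$ is \emph{almost $\omega$-categorical} if $p(y)\cup r(z)$ has finitely many completions for all types $p$ and $r$ over $\varnothing$.

\begin{lem}\label{lem:links}
Let $p$ be powerful. Suppose that there are only finitely many types $\tp(cc')$ such that $c,c'\models p$ and $\tp(c'/c)$ is isolated. Then $p$ is definably directed. In particular, this holds if $T$ is almost $\omega$-categorical.
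\end{lem}
\begin{proof}
For each of these types choose a formula isolating $\tp(c'/c)$, and let $\theta$ be their disjunction. Given $c_0,c_1\models p$, find $c\models p$ with $\tp(c_0c_1/c)$ isolated. Both $\tp(c_i/c)$ are then isolated, so both $\theta(c,c_i)$ hold.
\end{proof}

\begin{thm}\label{thm:directed}
If $T$ is small and has a definably directed powerful type, then every definable action of a Kazhdan group has only finite orbits.
\end{thm}
\begin{proof}
Let $p$ and $\theta$ witness the hypothesis, and assume that some action on a set $X$ has an infinite orbit. Since Kazhdan groups are finitely generated, the action is definable over a finite set $A$, which we may take to contain a point of that orbit. Let $\Gamma_0$, $a_0$, and $\qf$ be given by Theorem~\ref{thm:anchor}. Fix $e\models\qf\res A$, regard $A$ as a tuple, and let $s(u,x)=\tp(A,e)$. Note that $(A,\gamma e)\models s$ for all $\gamma\in\Gamma_0$.

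Since $p$ is powerful, there is a formula $\varphi_0(y,u,x)$ such that $p(y)\cup\{\varphi_0\}$ is consistent and implies $s(u,x)$. Define
\[
\varphi_{j+1}(y,u,x):=\exists y'\,(\theta(y,y')\wedge\varphi_j(y',u,x)).
\]
By induction, $p(y)\cup\{\varphi_j\}$ implies $s(u,x)$ for every $j$.

\medskip
\noindent\emph{Claim.} There are $c\models p$ and $j$ such that $\varphi_j(c,A,\gamma e)$ holds for all $\gamma\in\Gamma_0$.

\smallskip
\noindent\emph{Proof of claim.} Let $(r_j(y))_{j\geq1}$ list the extensions of $p$ to $Ae$, possibly with repetitions. If the claim fails, then for each $j\geq 1$ we can choose $\gamma_j\in\Gamma_0$ with $\varphi_j(y,A,\gamma_je)\notin r_j$. Consequently,
\[
p(y)\cup\{\varphi_j(y,A,\gamma_je):j\geq1\}
\]
is inconsistent. We will show that it is finitely satisfiable.

Fix $m$. For $1\leq j\leq m$, since $(A,\gamma_je)\models s$, there is a $c_j\models p$ with $\varphi_0(c_j,A,\gamma_je)$. Let $d_m$ be any realization of $p$. Working downwards, choose $d_{j-1}\models p$ with $\theta(d_{j-1},c_j)\wedge\theta(d_{j-1},d_j)$. Then $d_0,\dots,d_{j-1},c_j$ is a $\theta$-path with $j$ edges, so $\varphi_j(d_0,A,\gamma_je)$ holds for $1\leq j\leq m$. \hfill$\square_{\text{claim}}$

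\medskip
In $S_{X,y}(A)$, let $Y_1$ be the closure of $\Gamma_0\cdot\tp(e,c/A)$, and let $Y_0$ be the closure of
\[
\{\tp(\gamma a_0,c'/A):\gamma\in\Gamma_0,\ c'\models p\}.
\]
Both sets are $\Gamma_0$-invariant. The formula $\varphi_j(y,A,x)$ holds throughout $Y_1$ by the claim. It fails throughout $Y_0$, because no element of $\dcl(A)$ realizes $\qf\res A$. So by Proposition~\ref{prop:sep}, some $\Gamma_0$-invariant formula $U(x,y)$ holds on $Y_1$ and fails on $Y_0$.

In particular, $p(y)$ implies $\neg U(a_0,y)$. By compactness, so does a single $\chi(y)\in p$. The formula $\exists y\,(\chi(y)\wedge U(x,y))$ is over $A$ and holds of $e$, so it belongs to $\qf$. But it is invariant and fails of $a_0$, so it has no solution in $\Gamma_0a_0$. This contradicts the choice of $\qf$.
\end{proof}

\subsection{Theories with three countable models}

\noindent Call a model \emph{almost prime} if it is prime over a finite set. If $T$ has exactly three countable models, then they are the prime model, the saturated model, and an almost prime \emph{middle} model \cite{Vau}. A countable model is \emph{universal} if every countable model embeds elementarily into it.

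\begin{defn}
Let $\qf$ be anchored at $A$. A tuple $c$ is \emph{light over $A$} if every Morley sequence $(e_i)_{i<\omega}$ of $\qf$ over $A$ has a tail that is a Morley sequence over $Ac$.
\end{defn}

Lightness depends only on $\tp(c/A)$ and passes to subtuples. It is also clear that if $c$ is light over $A$ and $d$ is light over $Ac$, then $cd$ is light over $A$.

\begin{lem}\label{lem:light}
Let $T$ be small and $\qf$ anchored at $A$. If $\tp(c/A)$ has rank at most $1$, then $c$ is light over $A$.
\end{lem}
\begin{proof}
Let $(e_i)_{i<\omega}$ witness that $c$ is not light. There are then disjoint finite sets $I_0,I_1\subseteq\omega$ such that neither $(e_i)_{i\in I_0}$ nor $(e_i)_{i\in I_1}$ is a Morley sequence over $Ac$. By enlarging them, we may assume that both have size $n$. By Lemma~\ref{lem:basic}(3), these two tuples form a Morley sequence of the anchored type $\qf^{\otimes n}$ over $A$. So $c$ has $\qf^{\otimes n}$-weight at least $2$, which contradicts Lemma~\ref{lem:weight}(4).
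\end{proof}

\begin{prop}\label{prop:three}
Suppose that $T$ is small, that each countable model of $T$ is almost prime or saturated, and that some almost prime model is universal. Then $T$ has no anchored types.
\end{prop}
\begin{proof}
Assume that $\qf$ is anchored at $A$. We build finite sets $A=A_0\subseteq A_1\subseteq\cdots$ and an elementary chain $(M_k)_{k<\omega}$ with $M_k$ prime over $A_k$. Given $A_k$ and $M_k$, there is a non-isolated type over $A_k$, and hence there is one of rank exactly $1$. Let $c_k$ realize it, and let $M_{k+1}$ be prime over $A_{k+1}=A_kc_k$. After applying an automorphism over $A_k$, we may assume that $M_k\preceq M_{k+1}$.

Let $M=\bigcup_kM_k$. Any tuple $b$ from $M_k$ has isolated type over $A_k$. By repeated use of Lemma~\ref{lem:light}, $c_0\dots c_{k-1}b$ is light over $A$. So every tuple from $M$ is light over $A$.

If $M$ were prime over a tuple $b$ from $M_k$, then $\tp(c_k/A_kb)$ and $\tp(b/A_k)$ would both be isolated, and so $\tp(c_k/A_k)$ would be isolated as well. Hence $M$ is not almost prime. It is therefore saturated, and so every tuple in $\Mb$ is light over $A$.

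By hypothesis, $M$ is contained in a model that is prime over some tuple $c$. Since $M$ is saturated, it contains a Morley sequence $(e_i)_{i<\omega}$ of $\qf$ over $A$. Each $\tp(e_i/Ac)$ is isolated, so by Lemma~\ref{lem:basic}(1), no $e_i$ realizes $\qf\res Ac$. Thus $c$ is not light over $A$, which is a contradiction.
\end{proof}

\subsection{Theories of finite rank}

\noindent Recall that $p(y)$ has dp-rank at least $m$ if there are formulas $(\theta_i(y,x))_{i<m}$, possibly with parameters, and tuples $(e_{i,j})_{i<m,\,j<\omega}$ with the following property: for every $\eta:m\to\omega$, some $c\models p$ satisfies $\theta_i(c,e_{i,j})$ exactly when $j=\eta(i)$. (See \cite[Sec.~4.2]{Sim}.)

\begin{prop}\label{prop:rank}
Let $T$ be small, let $p(y)$ be powerful, and let $\qf$ be anchored at $A$. Then $S_y(A)$ has infinite Cantor--Bendixson rank, and $p$ does not have finite dp-rank.
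\end{prop}
\begin{proof}
Fix $m$ and a Morley sequence $(e_{i,0})_{i<m}$ of $\qf$ over $A$. Find $c\models p$ over which the tuple $Ae_{0,0}\dots e_{m-1,0}$ has isolated type. Each $\tp(e_{i,0}/Ac)$ is then isolated by some $\theta_i(c,x)$, where $\theta_i$ is over $A$. By Lemma~\ref{lem:basic}(1), $\theta_i(c,x)\notin\qf$. So $w(c)\geq m$, and $\tp(c/A)$ has rank at least $m$ by Lemma~\ref{lem:weight}(4).

Now let $(e_{i,j})_{i<m,\,0<j<\omega}$ be, in some order, a Morley sequence of $\qf$ over $Ace_{0,0}\dots e_{m-1,0}$. Then $\theta_i(c,e_{i,j})$ holds if and only if $j=0$. The whole array is a Morley sequence over $A$, so it is totally indiscernible over $A$. Given $\eta$, there is therefore an automorphism over $A$ that swaps $e_{i,0}$ with $e_{i,\eta(i)}$ for each $i$ and fixes the rest of the array. The image of $c$ is the required realization of $p$. Thus $p$ has dp-rank at least $m$.
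\end{proof}

We can now collect our results on \cite[Problem~11]{PT}.

\begin{thm}\label{thm:summary}
Let $T$ be an Ehrenfeucht theory satisfying at least one of the following.
\begin{enumerate}[(1)]
\item $T$ has finitely many RK-classes over each finite set \textup{(}e.g., $T$ is persistently Ehrenfeucht\textup{)}.
\item Some powerful type is definably directed \textup{(}e.g., $T$ is almost $\omega$-categorical\textup{)}.
\item $T$ has exactly three countable models, and the middle one is universal.
\item Some powerful type has finite dp-rank.
\item Each $S_n(\varnothing)$ has finite Cantor--Bendixson rank.
\end{enumerate}
Then every definable action of a Kazhdan group has only finite orbits. Every group, associative ring, and Lie ring interpretable in $T$ with parameters is uniformly locally finite. In particular, every interpretable group has finite exponent.
\end{thm}
\begin{proof}
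In case (2), the first statement is Theorem~\ref{thm:directed}. In the other cases, an infinite orbit would yield a type anchored at some finite set $A$ by Theorem~\ref{thm:anchor}, and we may take $A$ to be real. This contradicts Proposition~\ref{prop:RK} in case (1), Proposition~\ref{prop:three} in case (3), and Proposition~\ref{prop:rank} in cases (4) and (5). For (5), note that when $y$ is real, $S_y(A)$ is homeomorphic to a closed subspace of some $S_n(\varnothing)$.

Local finiteness now follows from Proposition~\ref{prop:action}, and uniformity follows by compactness as in Corollary~\ref{cor:persistent}.
\end{proof}

An Ehrenfeucht group of infinite exponent would thus have to violate all five conditions at once. In another direction, our method says nothing about a single definable permutation, since Proposition~\ref{prop:sep} fails for $\mathbb{Z}$.

\begin{quest}
In an Ehrenfeucht theory, does every definable permutation of a definable set have finite order?
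\end{quest}

\end{document}
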